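\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rp}{{\mathbb R^+}}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill $\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of well-posedness for SDEs with constraints
driven by processes with bounded $p$-variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Falkowski and S\l omi\'nski: the
Skorokhod map is Lipschitz in $p$-variation norm, and SDEs with a c\`adl\`ag
barrier driven by processes with bounded $p$-variation, $p<2$, have unique
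solutions, which are limits of Euler schemes. The first follows from Jensen's
inequality, once a difference of running maxima is written as an average of
time changes. The second follows from one stability estimate, without
compactness arguments.
\end{abstract}

\section{Introduction}

This paper is concerned with the $d$-dimensional equation
\begin{equation}\label{sde}
X_t=X_0+\int_0^tf(X_{s-})\,dA_s+\int_0^tg(X_{s-})\,dZ_s+K_t,\quad t\in\Rp,
\end{equation}
in which $A$ has locally bounded variation and $Z$ has locally bounded
$p$-variation, $1\le p<2$. The process $X$ must stay above a c\`adl\`ag barrier
$L$, and the regulator $K$ pushes a coordinate of $X$ upwards only when that
coordinate is at the barrier. Such equations go back to Skorokhod \cite{sk}.
For fractional Brownian motion with Hurst index $H>1/2$, Ferrante and Rovira
\cite{fr} obtained existence, and uniqueness for small times. They also noticed
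the obstacle to global uniqueness: the Skorokhod map is not Lipschitz in
H\"older norms.

Falkowski and S\l omi\'nski \cite{fs} showed that this map is Lipschitz in
$p$-variation norm \cite[Theorems 2.1, 2.2]{fs}. They deduced that (\ref{sde})
has a unique strong solution and that Euler schemes converge to it
\cite[Theorem 4.2]{fs}. Their proof of the Lipschitz estimate is a case analysis
of an optimal partition for step functions, followed by a limit in the Skorokhod
topology $J_1$. Their proof of existence and approximation rests on a tightness
criterion and a limit theorem for integrals in that topology. Two barriers are
treated in \cite{fs2,fs3}; in \cite{fs2} the solution is built by Picard
iteration and the Euler scheme is studied separately. Allan, Liu and Pr\"omel
\cite{alp} use a contraction argument to get existence, uniqueness and stability
for $C^2_b$ coefficients and barriers of finite $p$-variation. Both \cite{alp}
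and Gassiat and M\k{a}dry \cite{gm} quote the Lipschitz estimate from Falkowski
and S\l omi\'nski.

We prove the three theorems of \cite{fs} just mentioned under their original
assumptions, and with the same constants in the Lipschitz estimates. Apart from
basic properties of c\`adl\`ag functions, the proofs use only the explicit
formula for the Skorokhod map and Young's inequality.

The rest of the paper has four parts.

Section 2 contains the Lipschitz estimate. On a finite set of times we have
\begin{equation}\label{idea}
\max_{s\le t}y^1_s-\max_{s\le t}y^2_s=\int_0^1(y^1-y^2)_{\tau_\theta(t)}\,d\theta,
\end{equation}
where $\tau_\theta(t)$ is the first maximizer of $\theta y^1+(1-\theta)y^2$ up to
time $t$. Each $\tau_\theta$ is nondecreasing, and neither a nondecreasing time
change nor averaging can increase $p$-variation. This is the whole argument.
For fixed $t$, (\ref{idea}) is the classical envelope formula (Danskin
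\cite{da}, Milgrom and Segal \cite{mse}). Its differential form is well known
for the reflection map and the running maximum (Mandelbaum and Massey \cite{mm},
Brokate \cite{br}). We have not seen it combined with the monotonicity of
$\tau_\theta$ to bound $p$-variation.

Section 3 treats the deterministic equation. We show that its solution is a
H\"older continuous function of the drivers and the barrier in the
\emph{uniform} norm, as long as the data stay bounded. The barrier needs no
regularity, because regulators are monotone: if two of them are uniformly close,
they are close in $q$-variation for $q>1$. As observed in \cite{fs}, an Euler
scheme is itself a solution, for discretized data. Uniqueness, existence and
convergence of the schemes therefore all follow from this one estimate. The
other tools of this section (interpolation of variation norms, a bound for
$g(x)-g(x')$, splitting time into intervals of small variation) are standard
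and appear in \cite{fs,fs2,alp}.

In Section 4 we pass to (\ref{sde}) and to fractional SDEs. The Appendix proves
two elementary facts about partitions. We neither use nor reprove the auxiliary
$J_1$-compactness results of \cite{fs}.

We use the following notation. $\Rp=[0,\infty)$, and $|\cdot|$ is the Euclidean
norm of a vector or the operator norm of a matrix. Inequalities, maxima and
positive parts of vectors are taken coordinatewise. For a function $u$ we put
$\|u\|_t=\sup_{s\le t}|u_s|$, $\Delta u_t=u_t-u_{t-}$ and
\[
v_p(u)_{[s,t]}=\sup_{s=t_0<\dots<t_n=t}\sum_{i=1}^n|u_{t_i}-u_{t_{i-1}}|^p,
\qquad V_p=v_p^{1/p}.
\]
The subscript $t$ stands for $[0,t]$, and $\bar V_p(u)_t=|u_0|+V_p(u)_t$, so that
$\|u\|_t\le\bar V_p(u)_t$. The subscript $t-$ on these quantities denotes their
left limit. Recall that $v_p$ is superadditive in the interval, that $V_p$ is
subadditive in the interval, and that $V_p$ is a seminorm, nonincreasing in $p$
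and lower semicontinuous under pointwise convergence. Since every increment of
$u$ on $[0,T]$ is at most $2\|u\|_T$,
\begin{equation}\label{interp}
V_q(u)_T\le(2\|u\|_T)^{1-p/q}\,V_p(u)_T^{p/q},\quad 1\le p<q.
\end{equation}

\section{Lipschitz estimates for the Skorokhod problem in $p$-variation norm}

Let $y,l:\Rp\to\Rd$ be c\`adl\`ag with $l_0\le y_0$. We write $(x,k)=SP_l(y)$ if
$x=y+k\ge l$, where $k$ is c\`adl\`ag, $k_0=0$, and each coordinate $k^i$ is
nondecreasing with $\int_0^\infty(x^i_s-l^i_s)\,dk^i_s=0$. By Skorokhod's lemma
there is exactly one such pair, and
\[
k_t=\sup_{s\le t}(l_s-y_s)^+ .
\]
In particular, if also $(x',k')=SP_{l'}(y')$, then
\begin{equation}\label{sup}
V_1(k)_T\le d(\|y\|_T+\|l\|_T),\qquad
\|k-k'\|_T\le d(\|y-y'\|_T+\|l-l'\|_T).
\end{equation}
In this section $p\ge1$ is arbitrary.

\begin{theorem}\label{thm:max}
If $y^1,y^2:[0,T]\to\R$ are bounded, then
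\[
v_p\big(\sup_{s\le\cdot}y^1_s-\sup_{s\le\cdot}y^2_s\big)_T\le v_p(y^1-y^2)_T.
\]
\end{theorem}
\begin{proof}
Put $w=y^1-y^2$ and let $F\subset[0,T]$ be a finite set containing $0$. For
$\theta\in[0,1]$ and $t\in[0,T]$ let
\[
M_t(\theta)=\max_{s\in F,\,s\le t}(y^2_s+\theta w_s),
\]
and let $\tau_\theta(t)$ be the first $s$ attaining this maximum. When $t$
increases, the first maximizer stays where it is or moves to a newly admitted
point, so $\tau_\theta$ is nondecreasing. As a maximum of finitely many affine
functions, $M_t$ is continuous and piecewise affine, with slope
$w_{\tau_\theta(t)}$ at all but finitely many $\theta$. Thus
\[
h_t:=M_t(1)-M_t(0)=\int_0^1w_{\tau_\theta(t)}\,d\theta.
\]
For any $0=t_0<\dots<t_n=T$, Jensen's inequality gives
\[
\sum_{i=1}^n|h_{t_i}-h_{t_{i-1}}|^p
\le\int_0^1\sum_{i=1}^n|w_{\tau_\theta(t_i)}-w_{\tau_\theta(t_{i-1})}|^p\,d\theta
\le v_p(w)_T.
\]
By including in $F$ near-maximizers of $y^1$ and $y^2$ on each $[0,t_i]$, we make
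every $h_{t_i}$ as close as we like to
$\sup_{s\le t_i}y^1_s-\sup_{s\le t_i}y^2_s$. The theorem follows.
\end{proof}

\begin{theorem}\label{thm:lip}
Let $(x,k)=SP_l(y)$ and $(x',k')=SP_{l'}(y')$. For all $T\in\Rp$,
\begin{align*}
\bar V_p(k-k')_T&\le d\,\bar V_p(y-y')_T+d\,\bar V_p(l-l')_T,\\
\bar V_p(x-x')_T&\le(d+1)\bar V_p(y-y')_T+d\,\bar V_p(l-l')_T.
\end{align*}
\end{theorem}
\begin{proof}
Extend $u=l-y$ and $u'=l'-y'$ by zero to $[-1,0)$. On $[0,T]$ the running suprema
of $u^i$ and $u'^i$ are $k^i$ and $k'^i$. Theorem \ref{thm:max} on $[-1,T]$ yields
\[
V_p(k^i-k'^i)_T\le V_p(u^i-u'^i)_{[-1,T]}\le\bar V_p(u-u')_T .
\]
Summing over $i$ and using $k_0=k'_0=0$ gives the first inequality. The second
follows since $x-x'=(y-y')+(k-k')$.
\end{proof}

\section{Deterministic equations with constraints}

From now on $1\le p<2$. Fix $x_0\in\Rd$ and functions $f:\Rd\to\Rd$,
$g:\Rd\to\R^{d\times d}$. By \emph{data} we mean a triple $(a,z,l)$ of c\`adl\`ag
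functions on $\Rp$, with values in $\R$, $\Rd$, $\Rd$, such that $l_0\le x_0$ and
\[
m(s,t):=V_1(a)_{[s,t]}+V_p(z)_{[s,t]}<\infty,\quad 0\le s<t.
\]
We study the equation
\begin{equation}\label{ode}
x=x_0+J(x;a,z)+k,\qquad
J(x;a,z)_t=\int_0^tf(x_{s-})\,da_s+\int_0^tg(x_{s-})\,dz_s.
\end{equation}

\begin{definition}
A c\`adl\`ag pair $(x,k)$ solves (\ref{ode}) for the data $(a,z,l)$ if
$V_p(x)_T<\infty$ for all $T$ and $(x,k)=SP_l(x_0+J(x;a,z))$.
\end{definition}

The hypotheses are those of \cite{fs}.
\begin{enumerate}
\item[(H1)] $f$ is continuous, and for some $c>0$, $\alpha\in(p-1,1]$ and all
$x,y\in\Rd$,
\[
|f(x)|\le c(1+|x|),\qquad |g(x)-g(y)|\le c|x-y|^\alpha .
\]
\item[(H2)] $f$ is Lipschitz on every ball, $g$ is differentiable, and for some
$\gamma\in(p-1,1]$ all the gradients $\nabla g_{ij}$ are $\gamma$-H\"older on every
ball.
\end{enumerate}

Integrals are understood in the sense of Young \cite{yo}; for the c\`adl\`ag case
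see \cite[Section 2.2]{fz} or \cite[Section 2]{alp}. Let $w,z$ be c\`adl\`ag, of
finite $r$- and $q$-variation respectively, with $r,q\ge1$ and $1/r+1/q>1$. Then
$\int_0^\cdot w_{u-}\,dz_u$ is a well-defined c\`adl\`ag function, bilinear in
$(w,z)$. It equals the Stieltjes integral if $z$ has bounded variation, and
\begin{equation}\label{young}
V_q\Big(\int_0^\cdot w_{u-}\,dz_u\Big)_{[s,t]}
\le C_{q,r}\,\bar V_r(w)_{t-}\,V_q(z)_{[s,t]},\quad s<t.
\end{equation}
For integrals against $a$ we also have the trivial bound
$V_1(\int_0^\cdot w_{u-}\,da_u)_{[s,t]}\le\|w\|_{t-}V_1(a)_{[s,t]}$.

We first prove three lemmas, then the stability estimate, and finally draw its
consequences. Fix $T,b>0$, and say that data are \emph{bounded by $b$} if
$m(0,T)+\|l\|_T\le b$. The letter $C$ denotes constants that may depend on
$d,x_0,f,g,b$ and the exponents, but not otherwise on the data.

The first lemma is of Gronwall type (compare \cite{dght} for continuous
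drivers). The left limit in its hypothesis takes care of large jumps.

\begin{lemma}\label{lem:gr}
Let the data be bounded by $b$, and let $r\ge1$, $M>0$, $\eps\ge0$. If
$V_r(w)_T<\infty$ and
\[
V_r(w)_{[s,t]}\le M\,m(s,t)\,\big(\eps+V_r(w)_{t-}\big),\quad 0\le s<t\le T,
\]
then $V_r(w)_T\le C\eps$, where $C$ depends only on $M,b,p$.
\end{lemma}
\begin{proof}
The nondecreasing function $\psi(t)=\eps+V_r(w)_t$ satisfies
$\psi(t)\le\psi(s)+Mm(s,t)\psi(t-)$. By Lemma \ref{lem:part} there are
$0=t_0<\dots<t_N=T$, with $N$ bounded in terms of $M,b,p$, such that
$Mm(t_i,t)\le1/2$ for $t\in(t_i,t_{i+1})$. For such $t$ we get
$\psi(t)\le2\psi(t_i)$, and then $\psi(t_{i+1})\le(1+2Mb)\psi(t_i)$. Hence
$\psi(T)\le(1+2Mb)^N\eps$.
\end{proof}

\begin{lemma}\label{lem:bd}
Assume {\rm(H1)}. Every solution for data bounded by $b$ satisfies
$\bar V_p(x)_T+V_1(k)_T\le C$. The constant depends on $f,g$ only through
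$c,\alpha$ and a bound for $|g(0)|$.
\end{lemma}
\begin{proof}
Let $y=x-k=x_0+J(x;a,z)$, so that $V_p(y)_T<\infty$. By (\ref{sup}),
\[
\bar V_p(x)_t+V_1(k)_t\le C(1+V_p(y)_t),\quad t\le T.
\]
By (H1), $V_{p/\alpha}(g(x))_t\le cV_p(x)_t^\alpha$, and therefore
$\|f(x)\|_t+\bar V_{p/\alpha}(g(x))_t\le C(1+V_p(y)_t)$. Since $(1+\alpha)/p>1$,
(\ref{young}) gives
\begin{equation}\label{ybd}
V_p(y)_{[s,t]}\le C\,m(s,t)\,(1+V_p(y)_{t-}).
\end{equation}
Apply Lemma \ref{lem:gr} with $\eps=1$.
\end{proof}

Under (H2) we fix an exponent $q$ with $p<q<1+\gamma$. Note that $q<2$.

\begin{lemma}\label{lem:int}
Assume {\rm(H2)}. Let $(a,z,l)$, $(a',z',l')$ be bounded by $b$, and let $x,x'$ be
c\`adl\`ag with $\bar V_p(x)_T,\bar V_p(x')_T\le R$. Then, for $0\le s<t\le T$ and
with $C$ depending also on $R$,
\begin{align}
V_q\big(J(x;a,z)-J(x';a,z)\big)_{[s,t]}&\le C\,m(s,t)\,\bar V_q(x-x')_{t-},
\label{Ja}\\
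V_q\big(J(x';a,z)-J(x';a',z')\big)_T&\le C\big(\|a-a'\|_T+\|z-z'\|_T\big)^{1-p/q}.
\label{Jb}
\end{align}
\end{lemma}
\begin{proof}
On $[0,T]$ both paths stay in the ball of radius $R$, where $f$ and $g$ are
Lipschitz. In particular $\|f(x)-f(x')\|_t\le C\bar V_q(x-x')_t$. Next,
\[
g_{ij}(x)-g_{ij}(x')=G\cdot(x-x'),\qquad
G_t=\int_0^1\nabla g_{ij}\big(\theta x_t+(1-\theta)x'_t\big)\,d\theta .
\]
Since $|G_t-G_s|\le C(|x_t-x_s|^\gamma+|x'_t-x'_s|^\gamma)$, we have
$\bar V_{q/\gamma}(G)_T\le C$. The product rule
$V_r(G\cdot u)_t\le\|G\|_tV_r(u)_t+\|u\|_tV_r(G)_t$ with $r=q/\gamma\ge q$ gives
\[
\bar V_{q/\gamma}(g(x)-g(x'))_t\le C\,\bar V_q(x-x')_t.
\]
As $(1+\gamma)/q>1$, (\ref{Ja}) follows from (\ref{young}).

The functions $f(x')$ and $g(x')$ are bounded by $C$ in $\bar V_q$, and $2/q>1$.
By (\ref{young}), the left side of (\ref{Jb}) is at most
$C(V_q(a-a')_T+V_q(z-z')_T)$. Now use (\ref{interp}).
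\end{proof}

\begin{theorem}\label{thm:stab}
Assume {\rm(H1)} and {\rm(H2)}. If $(x,k)$ and $(x',k')$ solve (\ref{ode}) for data
$(a,z,l)$ and $(a',z',l')$ bounded by $b$, then
\[
\bar V_q(x-x')_T+\bar V_q(k-k')_T
\le C\big(\|a-a'\|_T+\|z-z'\|_T+\|l-l'\|_T\big)^{1-p/q}.
\]
\end{theorem}
\begin{proof}
Write the right side as $C\eps$. By Lemma \ref{lem:bd}, Lemma \ref{lem:int} applies
to $x,x'$. Put
\[
y=x-k,\qquad y'=x'-k',\qquad w=J(x;a,z)-J(x';a,z).
\]
Then $y_0=y'_0$, and (\ref{Jb}) gives $V_q(y-y')_t\le V_q(w)_t+C\eps$ for $t\le T$.

We change the path and the barrier one at a time. Let $\tilde k$ be the regulator
in $SP_l(y')$. By Theorem \ref{thm:lip}, $V_q(k-\tilde k)_t\le dV_q(y-y')_t$. By
(\ref{sup}) and Lemma \ref{lem:bd}, $V_1(\tilde k-k')_T\le C$ and
$\|\tilde k-k'\|_T\le d\|l-l'\|_T$, so $V_q(\tilde k-k')_T\le C\eps$ by
(\ref{interp}). Altogether,
\begin{equation}\label{close}
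\bar V_q(x-x')_t+\bar V_q(k-k')_t\le C(\eps+V_q(w)_t),\quad t\le T.
\end{equation}
By (\ref{Ja}) and (\ref{close}), $w$ satisfies the hypothesis of Lemma
\ref{lem:gr} with $r=q$. Hence $V_q(w)_T\le C\eps$, and (\ref{close}) completes the
proof.
\end{proof}

Given a partition $\pi=\{0=t_0<t_1<\cdots\}$ with $t_j\to\infty$, let
$\rho_\pi(t)=t_j$ for $t\in[t_j,t_{j+1})$. The \emph{Euler scheme}
$(x^\pi,k^\pi)$ starts at $(x_0,0)$, is constant on each $[t_j,t_{j+1})$, and obeys
\begin{equation}\label{euler}
\left\{\begin{array}{rl}
\xi_j&=f(x^\pi_{t_j})(a_{t_{j+1}}-a_{t_j})+g(x^\pi_{t_j})(z_{t_{j+1}}-z_{t_j}),\\[2pt]
x^\pi_{t_{j+1}}&=\max(x^\pi_{t_j}+\xi_j,\,l_{t_{j+1}}),\\[2pt]
k^\pi_{t_{j+1}}&=k^\pi_{t_j}+x^\pi_{t_{j+1}}-x^\pi_{t_j}-\xi_j.
\end{array}\right.
\end{equation}
The jumps of $k^\pi$ are nonnegative, and they occur only in coordinates in which
$x^\pi$ lands on the barrier. Thus $(x^\pi,k^\pi)$ solves (\ref{ode}) for the data
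$(a,z,l)\circ\rho_\pi$, which are bounded by $b$ if $(a,z,l)$ is. For a sequence of
partitions $\pi_n$ we write $x^n,k^n,\rho_n$. The \emph{jump-adapted} partitions are
defined by $t^n_0=0$ and
\begin{equation}\label{adapted}
t^n_{j+1}=\inf\{t>t^n_j:\max(|\Delta a_t|,|\Delta z_t|,|\Delta l_t|)>1/n\}
\wedge(t^n_j+1/n).
\end{equation}

\begin{theorem}\label{thm:det}
Under {\rm(H1)} and {\rm(H2)}, equation (\ref{ode}) has exactly one solution $(x,k)$.
Moreover:
\begin{enumerate}
\item[\rm(i)] for the jump-adapted partitions, $(x^n,k^n)\to(x,k)$ locally uniformly;
\item[\rm(ii)] for any partitions with mesh tending to zero, $(x^n,k^n)\to(x,k)$ in
$J_1$, and $(x^n,k^n)-(x,k)\circ\rho_n\to0$ locally uniformly.
\end{enumerate}
\end{theorem}
\begin{proof}
Uniqueness is Theorem \ref{thm:stab} with equal data.

For the jump-adapted partitions, $(a^n,z^n,l^n):=(a,z,l)\circ\rho_n$ tends to
$(a,z,l)$ locally uniformly, by Lemma \ref{lem:disc}(a). By Theorem \ref{thm:stab},
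$(x^n,k^n)$ is uniformly Cauchy on every $[0,T]$; call its limit $(x,k)$. The bound
of Lemma \ref{lem:bd} on $\bar V_p(x^n)_T$ passes to $x$, so
$\bar V_q(x^n-x)_T\to0$ by (\ref{interp}). By Lemma \ref{lem:int},
$J(x^n;a^n,z^n)\to J(x;a,z)$ locally uniformly. Hence (\ref{sup}) shows that
$(x,k)=SP_l(x_0+J(x;a,z))$. This proves existence and (i).

For (ii), take the time changes $\lambda_n$ given by Lemma \ref{lem:disc}(b) for
$u=(a,z,l,x,k)$. The recursion (\ref{euler}) sees only the successive values of
the data, so $(x^n,k^n)\circ\lambda_n$ solves (\ref{ode}) for
$(a,z,l)\circ\rho_n\circ\lambda_n$. On each $[0,T]$ these data are bounded
independently of $n$ and converge uniformly to $(a,z,l)$. By Theorem
\ref{thm:stab}, $(x^n,k^n)\circ\lambda_n\to(x,k)$ locally uniformly, which is
convergence in $J_1$. Since $(x,k)\circ\rho_n\circ\lambda_n$ has the same limit, the
last claim follows too.
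\end{proof}

Theorem \ref{thm:stab} also bounds the error in (i): on $[0,T]$ it is at most
$C\|(a^n,z^n,l^n)-(a,z,l)\|_T^{1-p/q}$.

For completeness we recover the existence statement of \cite{fs} under (H1) alone.
It is not used later.

\begin{corollary}
Under {\rm(H1)}, equation (\ref{ode}) has at least one solution.
\end{corollary}
\begin{proof}
Mollification gives $f_n\to f$ and $g_n\to g$, locally uniformly, which satisfy
(H2), and (H1) with common constants. Let $(x^n,k^n)=SP_l(y^n)$ be the
corresponding solutions. By Lemma \ref{lem:bd} and (\ref{ybd}), on $[0,T]$ we have
$\bar V_p(x^n)_T\le C$ and $|y^n_t-y^n_s|\le Cm(s,t)$. By Lemma \ref{lem:part},
$\{y^n\}$ is then totally bounded in $\|\cdot\|_T$. So along a subsequence $y^n\to y$
and $x^n\to x$ locally uniformly, where $(x,k)=SP_l(y)$ and $V_p(x)_T<\infty$. Now
$f_n(x^n)\to f(x)$ and $g_n(x^n)\to g(x)$ locally uniformly, and $g_n(x^n)$ has
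bounded $p/\alpha$-variation. By (\ref{interp}), $g_n(x^n)\to g(x)$ in $\bar V_r$ for
every $r>p/\alpha$. Choosing $r$ with $1/r+1/p>1$, we obtain $y=x_0+J(x;a,z)$ from
(\ref{young}).
\end{proof}

\section{Stochastic equations with constraints}

We work on a filtered probability space $(\Omega,{\cal F},({\cal F}_t),P)$ in which,
as usual, ${\cal F}_0$ contains the null sets. Let $A,Z,L$ be adapted c\`adl\`ag
processes with values in $\R,\Rd,\Rd$ such that $V_1(A)_T+V_p(Z)_T<\infty$ a.s.\ for
all $T$. Let $X_0\ge L_0$ be ${\cal F}_0$-measurable.

\begin{definition}
A strong solution of (\ref{sde}) is an adapted c\`adl\`ag pair $(X,K)$ almost all of
whose paths solve (\ref{ode}) with initial point $X_0$ and data $(A,Z,L)$.
\end{definition}

\begin{theorem}\label{thm:main}
Under {\rm(H1)} and {\rm(H2)}, equation (\ref{sde}) has a strong solution $(X,K)$,
unique up to indistinguishability. Let $(X^n,K^n)$ be the Euler scheme
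(\ref{euler}) for $(A,Z,L)$ along the random partitions (\ref{adapted}). Then
\[
\|X^n-X\|_T+\|K^n-K\|_T\to0\quad\mbox{a.s.},\quad T\in\Rp.
\]
Along the partitions $\{j/n\}$, the Euler scheme converges to $(X,K)$ a.s.\ in $J_1$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:det}, applied path by path, gives everything except adaptedness.
Fix $t>0$ and use the partitions $\{jt/n:j\ge0\}$. The value of the Euler scheme at
time $t$ is a continuous function of $X_0$ and of finitely many values of $A,Z,L$ on
$[0,t]$, so it is ${\cal F}_t$-measurable. Since $\rho_n(t)=t$, it tends a.s.\ to
$(X_t,K_t)$ by Theorem \ref{thm:det}(ii).
\end{proof}

We finish with the fractional equations of \cite{fs}. Let $B^{H,1},\dots,B^{H,d}$ be
independent fractional Brownian motions with index $H>1/2$, adapted to
$({\cal F}_t)$. Let $Z^{H,i}=\int_0^\cdot\sigma^i_s\,dB^{H,i}_s$, where the $\sigma^i$
are deterministic and $|\sigma^i|^{1/H}$ is locally integrable. The paths of $Z^H$
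are a.s.\ continuous and of locally bounded $p$-variation for every $p>1/H$
\cite[Proposition 2.1]{fsz}.

\begin{corollary}
Suppose that {\rm(H1)} and {\rm(H2)} hold for some $p\in(1/H,2)$. Let $Z=Z^H$, and let
$A$ be a continuous function of locally bounded variation. Then (\ref{sde}) has a
unique strong solution. The Euler scheme along $\{j/n\}$ converges to it a.s.\ in
$J_1$, and locally uniformly if $L$ is continuous.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main}. For continuous data the partition (\ref{adapted}) is
$\{j/n\}$.
\end{proof}

Continuity of $L$ cannot be dropped from the last assertion, as the example $d=1$,
$f=g=0$, $X_0=0$, $L={\bf 1}_{[\sqrt2,\infty)}$ shows.

\section{Appendix}

The two lemmas below are standard; we include their proofs.

\begin{lemma}\label{lem:part}
Let $m(0,T)\le b$ and $\eta>0$. There are $0=t_0<\dots<t_N=T$, with $N$ bounded in
terms of $b,p,\eta$, such that $m(t_i,t)\le\eta$ for $t\in(t_i,t_{i+1})$.
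\end{lemma}
\begin{proof}
The function $W(t)=V_1(a)_t+v_p(z)_t$ is nondecreasing and at most $b+b^p$ on
$[0,T]$. Choose $\kappa>0$ with $\kappa+\kappa^{1/p}=\eta$. The nonempty sets
$\{t\in[0,T]:j\kappa\le W(t)<(j+1)\kappa\}$, $j\ge0$, are at most $1+(b+b^p)/\kappa$
intervals covering $[0,T]$. Let the $t_i$ be their endpoints. For
$t_i<s<t<t_{i+1}$ we have $W(t)-W(s)\le\kappa$, so $m(s,t)\le\eta$ by
superadditivity. Right continuity of $a$ and $z$ extends this to $s=t_i$.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $u$ be c\`adl\`ag, and let $\pi_n$ be partitions of $\Rp$ with mesh tending to zero.
\begin{enumerate}
\item[\rm(a)] If $\sup_{s\notin\pi_n}|\Delta u_s|\to0$, then $u\circ\rho_n\to u$
locally uniformly.
\item[\rm(b)] There are increasing homeomorphisms $\lambda_n$ of $\Rp$ such that
$\sup_t|\lambda_n(t)-t|\to0$ and $u\circ\rho_n\circ\lambda_n\to u$ locally uniformly.
\end{enumerate}
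\end{lemma}
\begin{proof}
Given $T,\eta>0$, choose $0=s_0<\dots<s_r$ with $s_r>T$ such that $u$ oscillates by
at most $\eta$ on each $[s_i,s_{i+1})$. Let $n$ be so large that the mesh of $\pi_n$
is smaller than every $s_{i+1}-s_i$.

(a) For $t\le T$, the interval $(\rho_n(t),t]$ contains no point of $\pi_n$ and at
most one $s_i$. Hence $|u_t-u_{\rho_n(t)}|\le2\eta+\sup_{s\notin\pi_n}|\Delta u_s|$.

(b) Let $\lambda_n(s_i)$ be the first point of $\pi_n$ in $[s_i,\infty)$. Interpolate
linearly, and use slope $1$ after $s_r$. Then $|\lambda_n(t)-t|$ is at most the mesh,
and $\rho_n\circ\lambda_n$ maps each $[s_i,s_{i+1})$ into itself. Thus
$\|u\circ\rho_n\circ\lambda_n-u\|_T\le\eta$. It remains to let $T\to\infty$ and
$\eta\to0$ slowly enough with $n$.
\end{proof}

\end{document}
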